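# On the functions counting walks with large steps in the quarter plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Walks in $\mathbf Z_+^2$ with steps of arbitrary length are considered. For small steps, Kurkova and Raschel showed that an infinite group forces the counting function to be non-holonomic. We extend this theorem to classes of models with long jumps in all four directions, with arbitrary positive weights. In particular, every model symmetric in both axes whose orbit is infinite has a non-holonomic counting function. The chess knight is an example. When opposite extreme jumps are coprime and not too short, we show that an infinite group even forces hypertranscendence. Finally, we solve explicitly a family of models with arbitrarily long jumps in all directions.

**Keywords.** Walks in the quarter plane; large steps; holonomy; hypertranscendence; orbit and group of the walk.

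## 1. Introduction and main results

The nature of the series counting walks in a quadrant is well understood when the steps lead to the eight nearest neighbors. Much less is known for longer steps. The curve attached to the model then usually has genus at least two, and several unknown functions appear on each axis.

Let $\mathcal S\subset\mathbf Z^2$ be finite, give each step a weight $p_{i,j}>0$, and put $S(x,y)=\sum p_{i,j}x^iy^j$. We always assume the following.

- $\mathcal S$ lies in no closed half-plane bounded by a line through the origin.
- $\mathcal S$ contains a non-zero element of $\mathbf Z_+^2$, so that the walk can start.
- The abscissas of the steps have greatest common divisor $1$, and so do their ordinates. This can be arranged by rescaling.

Denote by $a,a',b,b'$ the lengths of the longest jumps downwards, upwards, to the left and to the right. Let $q(i,j;\ell)$ be the total weight of the $\ell$-step paths in $\mathbf Z_+^2$ from $(0,0)$ to $(i,j)$. The counting function
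$$Q(x,y;z)=\sum q(i,j;\ell)x^iy^jz^\ell$$
satisfies
$$(1-zS)\,Q=1-A-B,\qquad A=\sum_{j=1}^{a}y^{-j}A_j(x;z),\qquad B=\sum_{i=1}^{b}x^{-i}B_i(y;z).\tag{1}$$
Here $A+B$ counts the paths stopped at their first exit from $\mathbf Z_+^2$, and $A$ collects those ending at a negative ordinate. The two basic problems are to compute $Q$ and to determine its nature. Recall that $Q$ is *holonomic* if its derivatives span a finite-dimensional space over $\mathbf C(x,y,z)$. It is *hypertranscendental* in a variable if it satisfies no polynomial differential equation in that variable.

Bostan, Bousquet-Mélou and Melczer [3] attached two objects to such a model.

- The **orbit** is the set of pairs of algebraic functions reached from $(x,y)$ by changing one coordinate at a time without changing the value of $S$.
- The **group** is generated by two analytic involutions $\xi(x,y)=(x,y')$ and $\eta(x,y)=(x',y)$ of $]0,\infty[^2$. Here $y'$ is the other positive solution of $S(x,y')=S(x,y)$, and $x'$ is defined likewise.

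An infinite group gives an infinite orbit. For small steps the two conditions are equivalent.

For unweighted small steps, $Q$ is holonomic if the group is finite [4, 7]. Kurkova and Raschel [16] proved the converse for the non-singular models. Differential algebraicity was settled in [1, 12], and weighted models with a finite group are studied in [11, 13].

For large steps, the first non-holonomic example is due to Bousquet-Mélou and Petkovšek [8], and an analytic program was outlined in [14]. The paper [3] asks whether holonomy is still governed by the finiteness of the orbit. It solves the *Hadamard* models $S=U(x)+V(x)T(y)$, and it treats most models with steps in $\{-2,-1,0,1\}^2$ by computer. Galois theory was brought to bear on the orbit in [2].

The non-holonomy results of [3] follow [5] and require the exponent of the excursions [10] to be irrational. This says nothing about a model with an axis of symmetry, whose exponent is $-3$.

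Our main theorem makes no assumption on the exponent. It uses one condition on the shape of $\mathcal S$.

> **(R)** Among the steps off the horizontal axis, one with the largest abscissa has positive ordinate. Among the steps off the vertical axis, one with the largest ordinate has positive abscissa.

**Theorem 1.** *Assume (R), that $a,a',b,b'\geq2$, and that both of the following hold:*

1. *$S(x,1/y)=S(x,y)$ or $\gcd(a,a')=1$;*
2. *$S(1/x,y)=S(x,y)$ or $\gcd(b,b')=1$.*

*If the orbit is infinite, then $Q(x,y;z)$ is non-holonomic.*

**Corollary 2.** *If $S$ is invariant under $x\mapsto1/x$ and under $y\mapsto1/y$, and the orbit is infinite, then $Q$ is non-holonomic.*

Indeed, (R) is then automatic. If $a=1$ or $b=1$, the model is Hadamard and its orbit is finite [3].

For the eight moves of the chess knight, $S=(u+v)(uv-2)$, where $u=x+1/x$ and $v=y+1/y$. Changing $u$ and then $v$ gives the square of the map $(u,v)\mapsto(v,2/v-u-v)$. At the fixed point $u=v=\sqrt{2/3}$ this map has eigenvalues $-2\pm\sqrt3$. So the orbit is infinite, and the counting function is non-holonomic.

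If the group itself is infinite, we can dispense with (R) and prove more.

**Theorem 3.** *Assume that each of the pairs $(a,a')$ and $(b,b')$ either equals $(1,1)$ or consists of coprime integers $\geq2$ with sum $\geq7$, and that they are not both $(1,1)$. If the group is infinite, then $Q$ is hypertranscendental in $x$ and in $y$. This remains true for each fixed $z\in\,]0,1/S(1,1)[$ outside a countable set.*

On the side of finite orbits, we obtain a solvable family beyond the Hadamard models. Take $\lambda_r,\mu_r\geq0$ with $\lambda_a\mu_b>0$, and set
$$S(x,y)=\sum_{r=1}^a\lambda_r\sum_{\substack{i+j=r\\ i,j\geq0}}x^iy^{-j}+\sum_{r=1}^b\mu_r\sum_{\substack{i+j=r+1\\ i,j\geq1}}x^{-i}y^{j}.\tag{2}$$
Write $1-zS(X,1/s)=\kappa(s)N_-(X;s)N_+(X;s)$. The logarithms of these three algebraic series in $z$ are the constant, negative and positive parts in $X$ of $\log(1-zS(X,1/s))$.

**Theorem 4.** *For the model (2), $Q(x,1/x;z)=1/\kappa(x)$. In particular $Q(1,1;z)$ is algebraic. Moreover, expanding in powers of $x,y,z$,*
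$$Q(x,y;z)=[s^0]\ \frac{(1-xy)\,\bigl(1-zS(s,1/s)\bigr)}{y\,(s-x)(1-sy)\,\kappa(s)^2\,N_+(x;s)\,N_-(1/y;s)},\tag{3}$$
*and $Q$ is holonomic.*

Up to a reflection, the case $b=1$ gives the tandem walks of Bousquet-Mélou, Fusy and Raschel [6]. A case with $a=b=2$ is $\mathcal S=\{(2,0),(1,-1),(0,-2),(-1,2),(-2,1)\}$.

We do not prove that an infinite orbit implies non-holonomy for every step set. Unsymmetric models whose opposite jumps share a factor are not covered, for instance.

As in [16], the proof of Theorem 1 considers all branches of the boundary functions, but we do not locate their singularities. We show that the jumps of $A$ and those of $B$ generate the same field. If $Q$ is holonomic, this field is finitely generated, and the orbit is then contained in an orbit of the automorphism group of a curve of genus at least two.

Section 2 introduces the jump function, and Section 3 describes the branches of $A$ and $B$. Sections 4, 5 and 6 prove Theorems 1, 3 and 4, respectively.

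## 2. The real oval and the jump function

Every statement of Sections 2 and 3 has a counterpart with $x$ and $y$ exchanged. Here we take $z\in\,]0,1/S(1,1)[$.

### 2.1. Roots of the kernel

In logarithmic coordinates, $\{x,y>0: zS<1\}$ is bounded and strictly convex, with analytic boundary. We call this boundary the *oval*. It projects onto intervals $[x_2,x_3]$ and $[y_2,y_3]$, which contain $1$ in their interior. The *roots over $x$* are the $n=a+a'$ roots of the polynomial $y\mapsto y^a(1-zS(x,y))$.

**Lemma 5.** *For $x\in[x_2,x_3]$ there are two positive roots $Y_0\leq Y_1$. They coincide only at $x_2$ and $x_3$, where they form a double root. Of the other roots, $a-1$ have modulus $<Y_0$ and $a'-1$ have modulus $>Y_1$.*

*Proof.* The assertions on positive roots follow from strict convexity. We have $|zS|<1$ for $Y_0<|y|<Y_1$, so by Rouché's theorem exactly $a$ roots have modulus $\leq Y_0$. At a root of modulus $Y_0$ or $Y_1$, all terms of $S$ must be positive. As the ordinates are coprime, such a root is positive. This last remark and continuity also settle the endpoints. ∎

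Let $J$ be the set of the $a-1$ roots of modulus $<Y_0$, and put $\Pi_J(y)=\prod_{Y\in J}(y-Y)$. The roots in $I_0=J\cup\{Y_0\}$ are called *small*, and the others *large*.

A small loop around $x_2$ or $x_3$ exchanges $Y_0$ and $Y_1$ and preserves $J$. For fixed $x>0$ and $z\to0$, the small roots behave like the $a$-th roots of a multiple of $z$, and the large ones like the $a'$-th roots of a multiple of $1/z$. Hence a small loop $\theta$ around $z=0$ permutes each of these two families cyclically. Together, these loops act transitively on the roots.

**Lemma 6.** *If $a,a'\geq2$ are coprime, the Galois group of the roots over $\mathbf C(x,z)$ contains the alternating group $\mathfrak A_n$ and is $4$-transitive.*

*Proof.* Among the powers of $\theta$ are an $a$-cycle and an $a'$-cycle with complementary supports. A block of imprimitivity meeting both supports contains both. If no block meets both, the size of the blocks divides $a$ and $a'$. So the group is primitive.

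By Marggraf's theorem [18, §13], a primitive group containing a non-trivial cycle of length $<n/2$ contains $\mathfrak A_n$. This group is $4$-transitive for $n\geq6$. For $n=5$, one of our two cycles is a transposition. ∎

### 2.2. The jump function

At a point of the oval, the numbers $zp_{i,j}x^iy^j$ form a probability law. The quantity $A+B$ is the probability that the corresponding random walk leaves the quadrant. Thus the $A_j$ converge for $0<|x|\leq x_3$, and the $B_i$ for $|y|\leq y_3$.

Let $\Gamma$ be the open arc of the oval on which both partial derivatives of $S$ are positive. It joins the highest point to the rightmost one. On $\Gamma$ we have
$$\delta:=1-A-B>0.\tag{4}$$
Indeed, our assumptions let the walk reach points arbitrarily far from both axes, and both components of its drift are positive.

For a set $I$ of $a$ roots of modulus $<y_3$, let $A_I$ be the combination of $y^{-1},\dots,y^{-a}$ that interpolates $1-B$ on $I$. Since $Q$ converges at the small roots, (1) gives $A=A_{I_0}$.

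For $(x,Y_1)\in\Gamma$, let $\alpha(x;z)$ be the divided difference of $y^a(1-B)$ on $J\cup\{Y_0,Y_1\}$:
$$\alpha=\frac1{2\pi i}\oint\frac{y^a(1-B(x,y))\,dy}{(y-Y_0)(y-Y_1)\Pi_J(y)}.$$
The contour is a circle of radius slightly larger than $Y_1$. The denominator is symmetric in $Y_0,Y_1$, so $\alpha$ is also holomorphic at $x_3$.

Subtracting $y^aA$, a polynomial of degree $<a$, from the numerator does not change the integral, and it leaves $Y_1$ as the only pole. Therefore
$$\delta(x,Y_1)=\alpha\cdot Y_1^{-a}(Y_1-Y_0)\Pi_J(Y_1).\tag{5}$$
In particular $\alpha\neq0$, by (4). By Newton's interpolation formula, the jump of $A$ around $x_3$ is
$$A_{J\cup\{Y_1\}}-A_{J\cup\{Y_0\}}=(Y_1-Y_0)\,\alpha\;y^{-a}\Pi_J(y).\tag{6}$$
We denote by $\beta(y;z)$ the counterpart of $\alpha$.

## 3. Branches of the boundary functions

In Sections 3 and 4 we assume (R) and that $Q$ is holonomic, and $z$ is a complex variable. The closure properties of holonomic functions [17] show that $A_j$, $B_i$, $\alpha$ and $\beta$ are holonomic. They can therefore be continued along all paths avoiding some algebraic curve, and their branches at a point span a finite-dimensional space over $\mathbf C$. Points and paths below are always chosen outside the finitely many exceptional curves involved.

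At a point $(x,z)$, let $F_x$ be the field of germs generated by $x$, $z$ and the roots over $x$. Let $\mathcal W_x$ be the $F_x$-span of all branches of $\alpha$. Define $F_y$ and $\mathcal W_y$ similarly. Continuing the data $(\alpha,Y_0,Y_1,J)$ together along a path gives a *marked branch*.

### 3.1. All jumps come from $\alpha$

**Proposition 7.** *There is $z_0>0$ such that any two branches of $A$ obtained along paths in $\{|z|<z_0\}$ differ by a polynomial in $1/y$ with coefficients in $\mathcal W_x$.*

*Proof.* Let $c$ be the largest abscissa of a step off the horizontal axis. Put
$$r(y)=\sum_jp_{c,j}(y^j-1),\qquad w=x^{-c}\bigl(1/z-S(x,1)\bigr).$$
By (R), $r$ has a pole of some order $d\geq1$ at infinity. As $x\to\infty$, the equation $zS=1$ reads
$$r(y)+o(1)=w,\tag{7}$$
uniformly for $y$ in compact subsets of $\mathbf C^*$.

Choose $W$ larger than $S(1,1)$, than $2\max_{|y|=1}|r|$, and than the moduli of the critical values of $r$. Next choose $R>1$ such that $|r(y)|>4W$ for $|y|\geq R$. Finally take $z_0$ small. In particular, $A$ converges for $0<|x|\leq2$ and $B$ for $|y|\leq R$. We cover $\{0<|z|<z_0\}$ by
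$$V_0=\{|x|<2\},\qquad V_1=\{|x|>1,\ |w|>W\},\qquad V_2=\{|x|>1,\ |w|<3W\}.$$
On $V_2$, $|x|$ is as large as we please once $z_0$ is small.

*Step 1: local descriptions of $A$.* On $V_0$ the series $A$ is single-valued.

On $V_1$ there are exactly $a$ roots in the unit disc and none on its boundary. This follows from (7) if $|x|$ is large, and from $|zS|<1$ otherwise. Interpolation at these roots defines a single-valued function $A^\flat$ on $V_1$. It equals $A$ on $V_0\cap V_1$.

On $V_2$, (7) shows that there are exactly $a+d$ roots in $|y|<R$ and none on $|y|=R$. Continuation within $V_2$ thus permutes the functions $A_I$ with $I$ chosen among these roots. On $V_1\cap V_2$, $A^\flat$ is one of them.

It remains to show that on $V_2$ these $A_I$ are all congruent modulo $\mathcal W_x$. Consider the linear forms in the $a+d$ values of a function at these roots which vanish on polynomials of degree $<a$. They form a $d$-dimensional space $\mathcal L$ over $F_x$. Each coefficient of $A_I-A_{I'}$ is such a form applied to $y^a(1-B)$. So it suffices to prove that $\mathcal L$ maps $y^a(1-B)$ into $\mathcal W_x$. This property is preserved by continuation within $V_2$.

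*Step 2: $V_2$ is connected.* For fixed $w$, its fibre is
$$\{|x|>1:\ |S(x,1)+wx^c|>1/z_0\}.$$
By the maximum principle, each component of this set is unbounded. The fibre is therefore non-empty and connected, except for at most one value of $w$, where the pole at infinity disappears and the fibre is empty. Hence $V_2$ is connected.

*Step 3: the property holds at one point.* Take $w=2W$ and $x>0$ large. Then $z>0$, $Y_1<R$, and $S(1,Y_1)<1/z$, so that $(x,Y_1)\in\Gamma$. Let $w$ run around the circle $|w|=2W$. This preserves $I_0$ and, by (7), permutes cyclically the $d$ roots $Y$ with $1<|Y|<R$. So the divided differences of $y^a(1-B)$ on the $d$ sets $I_0\cup\{Y\}$ are branches of $\alpha$. The corresponding forms are a basis of $\mathcal L$. ∎

### 3.2. Passing from one axis to the other

**Proposition 8.** *For every marked branch $(\alpha,Y_0,Y_1,J)$ and every root $Y$ over $x$, the germ*
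$$(Y_1-Y_0)\,\alpha\,\Pi_J(Y)\tag{8}$$
*belongs to the space $\mathcal W_y$ at the point $(Y,z)$.*

*Proof.* The assertion is preserved by continuation. We may therefore take the initial marked branch, with $z>0$ small and $x$ near $x_3$.

The loop $\theta$ at $x=1$ and the loop around $x_2$ lie in the domain of convergence of $A$, and they act transitively on the roots. Since $A=1-B$ at the small roots, it follows that for every root $Y$, the germ $A(x,Y)$ is a branch of $1-B(x,Y)$ obtained within $\{|z|<z_0\}$. The same is then true of the continuation of $A$ around $x_3$. Subtract these two germs, and apply (6) and the counterpart of Proposition 7. ∎

The quantity (8) vanishes for $Y\in J$. This loss of information does not occur for small steps, and conditions 1 and 2 of Theorem 1 serve to overcome it.

**Lemma 9.** *Assume $\gcd(a,a')=1$. In a marked branch, $Y_0$ may be exchanged with any element of $J$, leaving $\alpha$ and $Y_1$ unchanged.*

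*Proof.* Let $\widetilde r,\widetilde w,\widetilde W,B^\flat$ be the counterparts of $r,w,W,A^\flat$. Fix $x>1$ with $\widetilde r(x)>2\widetilde W$. As $z\to0$, the large roots tend to infinity, and at these roots $\widetilde w\to\widetilde r(x)$.

For small $z>0$ we thus have $S(1,Y_1)<1/z$. Hence $(x,Y_1)\in\Gamma$, and $B=B^\flat$ near $Y_1$. Along $\theta$, the large roots stay in the region where $B^\flat$ is single-valued, and the small roots stay in the unit disc. Consequently $\theta^{a'}$ fixes $Y_1$ and $\alpha$. By coprimality, it permutes $I_0$ cyclically. This proves the lemma for the initial marked branch, and hence for all of them. ∎

## 4. Infinite orbit case

We keep the hypotheses of Theorem 1 on the model, assume that $Q$ is holonomic, and prove that the orbit is finite. We work with germs at a generic point $(x,y)$, with $z=1/S(x,y)$. Both $F_x$ and $F_y$ then contain $\mathbf C(x,y)$. Put $u=x+1/x$ and $v=y+1/y$.

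If $S$ is invariant under $x\mapsto1/x$, let $k_x=\mathbf C(u,z)$, and let $L_x$ be generated over $F_x$ by all branches of $\alpha$ at $(x,z)$ and at $(1/x,z)$. Otherwise let $k_x=\mathbf C(x,z)$, and use only the branches at $(x,z)$.

In both cases $L_x$ is finitely generated over $\mathbf C$. It is stable under continuation along loops in the plane with function field $k_x$. Define $k_y$ and $L_y$ in the same way.

### 4.1. Equality of the two fields

**Proposition 10.** *We have $L_x=L_y$.*

*Proof.* By symmetry it suffices to prove $L_x\subset L_y$. Proposition 8 applies to the branches at $(1/x,z)$ as well, when these are used.

*Case I: $\gcd(a,a')=1$.* Take a large root $Y\neq Y_1$ and a root $Y_0'\in J$. Divide the expressions (8) for the two markings provided by Lemma 9. The quotient is a cross-ratio of $Y,Y_1,Y_0,Y_0'$. By continuation and Lemma 6, $L_y$ therefore contains all cross-ratios of $y$ with three other roots.

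Consider the elements of $\mathrm{Gal}(F_x/\mathbf C(x,y))$ that fix all these cross-ratios. They act on the roots by Möbius transformations fixing $y$, so they form a cyclic group. This group is normal in $\mathfrak A_{n-1}$ or $\mathfrak S_{n-1}$, and $n-1\geq4$, so it is trivial. Thus $F_x\subset L_y$.

By Lemma 9, every branch of $\alpha$ has a marking with $y\notin J$. Proposition 8 with $Y=y$ now shows that this branch lies in $L_y$.

*Case II: $S(x,1/y)=S(x,y)$.* The roots form $a$ pairs $\{Y,1/Y\}$. In a marked branch, $\{Y_0,Y_1\}$ is one pair, and $J$ contains exactly one root of each other pair. The quantity (8) lies in $L_y$ both for $Y=y$ and for $Y=1/y$.

Given two distinct pairs $P,P'$, there are two marked branches with $\{Y_0,Y_1\}=P$ whose sets $J$ differ only in $P'$. It suffices to check this at the initial point. The loop $\theta$ preserves $I_0$ and permutes the pairs cyclically, so the marking $(P,I_0\setminus P)$ occurs for every $P$. A conjugate of the loop around $x_3$ by a power of $\theta$ sends $I_0$ to the set $I'$ that differs from it only in $P'$. Since this loop permutes the pairs, $(P,I'\setminus P)$ also occurs for every $P$.

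Take $P=\{y,1/y\}$. The quotient of the values of (8) at $y$ and at $1/y$ is
$$y^{a-1}\prod_{Y\in J}m(Y),\qquad m(Y)=\frac{y-Y}{1-yY}.$$
As $m(1/Y)=1/m(Y)$, the preceding paragraph gives $m(Y)^2\in L_y$ for every root $Y\notin P$.

Now $m(Y)=-m(Y')$ is impossible for roots $Y,Y'\notin P$. This identity would read
$$v(Y+Y')=2(1+YY').$$
Continue it to $x=1$ and let $z\to0$. If $Y,Y'$ are both small, the limit says that two roots of unity different from $1$ have sum $2$. If both are large, the same holds after division by $YY'$. In the remaining case only the left-hand side is unbounded.

Since $m$ is injective, an automorphism of $F_x/\mathbf C(x,y)$ fixing every $m(Y)^2$ fixes every root. Hence $F_x\subset L_y$. Finally, $J$ never contains both $y$ and $1/y$, so (8) puts every branch of $\alpha$ in $L_y$. ∎

### 4.2. Proof of Theorem 1

Let $M$ be the field of elements of $L_x=L_y$ that are algebraic over $\mathbf C(x,y)$. It is finite over $\mathbf C(x,y)$, because $L_x$ is finitely generated. It is stable under both families of loops, so it is Galois over $k_x$ and over $k_y$.

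The first Galois group acts transitively on the roots over $x$, through elements fixing $x$. The second acts likewise on the roots over $y$. By induction, the orbit of the model is contained in the orbit of $(x,y)$ under $\mathrm{Aut}(M/\mathbf C(z))$.

The field $M$ is the function field of a curve over a finite extension of $\mathbf C(z)$. This automorphism group is therefore finite if the curve has genus at least $2$. We check the genus over $k=\overline{\mathbf C(z)}$.

*One pair of jumps is coprime,* say $(a,a')$. The Galois group of the roots over $k(x)$ is normal in the group of Lemma 6. It is non-trivial, because of the branch point $x_3$. So it contains $\mathfrak A_n$ with $n\geq5$. Automorphism groups in genus $1$ are solvable, so the genus is not $1$.

The genus is not $0$ either. For each small $z>0$, the cycle $\{|x|=1,\ |y|<1\}$ on the curve $zS=1$ meets the oval exactly once, transversally.

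*Both symmetries hold.* Write $S=T(u,v)$. A Galois cover of the line with at least five branch points has genus at least $2$. Our cover of the $u$-line is branched at $u=\pm2$ and at $x_3+1/x_3$. It is therefore branched at all $b$ roots of $T(u,2)=1/z$, as these are conjugate over $\mathbf C(z)$. This settles $b\geq3$, and likewise $a\geq3$.

Let $a=b=2$, and suppose that there are only these four branch points. The equation $T(u,v)=1/z$ in $v$ has two distinct finite roots at $u=2$. By Lemma 5, the same holds at the roots of $T(u,2)=1/z$. So $k(u,v)/k(u)$ is branched at most over $u=-2$, and is therefore trivial.

Thus $T-1/z$ splits into two conjugate factors of bidegree $(1,1)$, and $v$ is a Möbius function of $u$. The point $u_*$ where $v=-2$ is a branch point of $y$. It differs from $\pm2$, since $T(\pm2,-2)\neq1/z$. By Lemma 5, it is not a root of $T(u,2)=1/z$. It is thus a fifth branch point, a contradiction. ∎

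## 5. Infinite group case

We now prove Theorem 3. By analyticity, $\xi\eta$ has infinite order on the oval for all but countably many $z$. Fix such a $z$, transcendental over the field generated by the weights. If $(a,a')\neq(1,1)$, the Galois group of the roots over $\mathbf C(x)$ contains $\mathfrak A_n$, as in §4.2. The same applies to the other coordinate.

Suppose that $Q$ is differentially algebraic in $x$. The case of $y$ is the same. Then the coefficients of $Q$ in $y$ are differentially algebraic, and so are the $A_j$. By interpolation at the small roots, so are the $B_i$. Hence $\delta$ is differentially algebraic on $\Gamma$, and we shall derive a contradiction from this. The statement for variable $z$ follows by specialization.

### 5.1. Continuation of $\delta$ along the oval

Lift $\xi$ and $\eta$ to reflections of the universal covering $\mathbf R$ of the oval, fixing the endpoints of a lift of $\Gamma$. They act on the field $\mathcal M$ of functions meromorphic near $\mathbf R$. Put $y'=\xi y$. Since $\alpha$ is holomorphic at $x_3$, (5) continues $\delta$ across the corresponding endpoint, with
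$$\xi\delta=\rho\,\delta,\qquad \rho=-\Bigl(\frac y{y'}\Bigr)^a\frac{\Pi_J(y')}{\Pi_J(y)}.\tag{9}$$
By Lemma 5, $\rho$ is analytic and non-zero on the whole oval. Also $\rho\cdot\xi\rho=1$. The same holds for $\eta$, so successive reflections extend $\delta$ to an element of $\mathcal M$.

Extend $\xi,\eta$ to an algebraic closure of $\mathcal M$. Let $\mathbf F$ be the algebraic closure of $\mathbf C(x)$ in it, and let $\mathbf E=\mathbf F\langle\delta\rangle$ be the differential field generated by $\delta$. Call a $\mathbf C$-automorphism $\gamma$ of $\mathbf E$ *admissible* if
$$\gamma\mathbf F=\mathbf F,\qquad \gamma\delta\in\mathbf F^*\delta,\qquad \gamma(df/dx)=d(\gamma f)/d(\gamma x)\quad\text{for all }f\in\mathbf E.$$
Admissible automorphisms form a group, which contains $\xi$, $\eta$ and $\sigma=\xi\eta$.

The field $D=\mathbf F\cap\mathbf C(x,y)\langle\delta\rangle$ is finite over $\mathbf C(x)$, since $\delta$ is differentially algebraic. By linear disjointness, every element of $\mathrm{Gal}(\mathbf F/D)$ extends to an admissible automorphism fixing $\delta$.

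Let $\mathcal U$ be the group of the quotients $\gamma\delta/\delta$, for $\gamma$ admissible and trivial on $\mathbf F$. It is stable under $\sigma$. The next lemma is of the kind used in proofs of Hölder's theorem, see [15].

**Lemma 11.** *Modulo constants, $\mathcal U$ has finite rank.*

*Proof.* Let $P(\delta)=0$ be a non-trivial equation of order $m$. Suppose that $f_1,\dots,f_{m+1}\in\mathcal U$ are multiplicatively independent modulo constants. Then $P(\delta\prod f_i^{e_i})=0$ for all $e\in\mathbf Z^{m+1}$.

This expression is an exponential polynomial in $e$, in which the homogeneous parts of $P$ carry distinct characters. Each part thus vanishes separately. Hence $\delta'/\delta+\sum e_if_i'/f_i$ satisfies one non-trivial equation of order at most $m$ for all integer $e$, and so for all complex $e$.

The $f_i'/f_i$ are linearly independent over $\mathbf C$, as their residues show. Their Wronskian is then non-zero, which forces the equation to be trivial, a contradiction. ∎

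### 5.2. A tower of Galois groups

Put $v_{2k}=\sigma^kx$ and $v_{2k-1}=\sigma^ky$. Let $F_k$ be generated by $v_k$ and the roots over $v_k$. This field is Galois over $\mathbf C(v_k)$, it contains $v_{k\pm1}$, and $\sigma F_k=F_{k+2}$. For $k\geq0$ set
$$E_k=F_{-1}F_0\cdots F_{k-1},\qquad H_k=\mathrm{Gal}(E_{k+1}/E_k).$$
By (9) and its counterpart, $\sigma^k\delta\in E_{2k}\,\delta$.

Adjoining $F_{k-1},F_{k-2},\dots$ successively to $\mathbf C(v_{k-1},v_k)$ gives a Galois extension at each stage. So $H_k$ is subnormal in $\mathrm{Gal}(F_k/\mathbf C(v_{k-1},v_k))$. This device is familiar for groups acting on trees [9]. It follows that $H_k$ is trivial or contains the alternating group on the roots over $v_k$ other than $v_{k-1}$.

If $H_k$ were trivial for all large $k$, then $\bigcup E_k$ would be the function field of a curve, mapped into itself by $\sigma$. Its genus would be at least $2$, since $\mathfrak A_7$ acts faithfully on no curve of genus $0$ or $1$. Then $\sigma$ would have finite order on this field, contrary to our choice of $z$.

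Since $H_k=1$ implies $H_{k+2}=1$, the group $H_k$ is non-trivial for all $k$ of one parity. We may assume that this parity is even. Otherwise we exchange the roles of $x$ and $y$, noting that $\xi v_k=v_{-k}$. In particular $n\geq7$.

The degrees $[DE_k:E_k]$ are non-increasing, so $\mathrm{Gal}(DE_{k+1}/DE_k)=H_k$ for large $k$. For such $k$, each element of $H_{2k}$ extends to an admissible automorphism fixing $E_{2k}$ and $\delta$, and hence $\sigma^k\delta$. Conjugating by $\sigma^k$, we obtain:

> $(\ast)$ Every even permutation of the roots over $x$ which fixes $y$ is induced by an admissible automorphism fixing $x$ and $\delta$.

### 5.3. Proof of Theorem 3

There is a $3$-cycle that fixes $y,y'$ and changes $J$ by replacing one root $Y$ with a root $\widetilde Y\notin J$. Lift it to $\gamma_1$ by $(\ast)$. Use $(\ast)$ again to choose $\gamma_2$ such that $\xi\gamma_2\xi^{-1}$ agrees with $\gamma_1$ on $F_0$. Then $\gamma=\xi\gamma_2\xi^{-1}\gamma_1^{-1}$ fixes $F_0$, and (9) gives
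$$\frac{\gamma\delta}{\delta}=\frac{\rho}{\gamma_1\rho}=\frac{(y'-Y)(y-\widetilde Y)}{(y-Y)(y'-\widetilde Y)}=:\chi.$$
This cross-ratio of four distinct roots is not $1$. By Lemma 5 it tends to $1$ as $x\to x_3$, so it is not constant.

Some power $\gamma^e$ fixes $D$. Compose it with the inverse of the extension of $\gamma^e|_{\mathbf F}$ that fixes $\delta$. This shows that $\chi^e\in\mathcal U$, and hence $(\sigma^k\chi)^e\in\mathcal U$ for all $k\geq0$.

By Lemma 11 these elements satisfy a multiplicative relation modulo constants. So for some $k$, a non-zero power of $\sigma^k\chi$ lies in $E_{2k}$ and is fixed by $H_{2k}$. But $H_{2k}$ contains a $3$-cycle sending the cross-ratio $\sigma^k\chi$ to $1/(1-\sigma^k\chi)$. This forces $\chi$ to be constant, a contradiction. ∎

## 6. A family with finite orbit

For the model (2), put
$$\Psi(X)=X-z\sum_r\lambda_rX^{r+1}+z\sum_r\mu_rX^{-r}.$$
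Then
$$1-zS(X,1/s)=\frac{\Psi(X)-\Psi(s)}{X-s}.\tag{10}$$
Every pair of the orbit is thus of the form $(X,1/X')$ with $\Psi(X)=\Psi(X')=\Psi(x)$, so the orbit is finite.

For $|s|=1$ and small $z$, the equation $\Psi(X)=\Psi(s)$ has the root $s$, as well as $b$ roots $X_i$ near $0$ and $a$ roots $X'_j$ near $\infty$. We have $N_-(X)=\prod(1-X_i/X)$ and $N_+(X)=\prod(1-X/X'_j)$, where we drop $s$ from the notation. Define
$$\Lambda f=\Bigl([x^{\geq0}y^{\geq0}]\,\frac{f(x,y)}{N_-(x)N_+(1/y)}\Bigr)\Big|_{x=s,\ y=1/s}.$$
This depends only on $[x^{\geq0}y^{\geq0}]f$, and $\Lambda1=1$.

**Lemma 12.** *For $P\in\mathbf C[x,y][[z]]$, we have $\Lambda\bigl((1-zS)P\bigr)=\kappa(s)P(s,1/s)$.*

*Proof.* We may take $P$ to be a polynomial, $z$ small and $s$ generic. Put $f=(1-zS)P$, and write $\Lambda f$ as a double Cauchy integral over $|x|=|y|=2$. The integrand has no pole at $x=0$ or $y=0$. So $\Lambda f$ is a combination of the values $f(X,1/X')$ with $X\in\{s,X_i\}$ and $X'\in\{s,X'_j\}$.

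By (10), all these values vanish except the one at $X=X'=s$. Its contribution is $f(s,1/s)/(N_-(s)N_+(s))=\kappa(s)P(s,1/s)$. ∎

*Proof of Theorem 4.* The series $Q$ is the only element of $\mathbf C[x,y][[z]]$ with $[x^{\geq0}y^{\geq0}](1-zS)Q=1$. Lemma 12 thus gives $Q(s,1/s)=1/\kappa(s)$. Let $\widehat Q$ be the right-hand side of (3). Note that $1-zS(s,1/s)=\Psi'(s)$.

*Step 1: $\widehat Q(x,1/x)=1/\kappa(x)$.* The operation
$$\varphi\longmapsto[s^0]\,\frac{(1-xy)\,\varphi(s)}{y(s-x)(1-sy)}$$
sends $s^k$ to $x^{k-1}/y$ if $k\geq1$, and to $y^{-k}$ if $k\leq0$. Hence $\widehat Q\in y^{-1}\mathbf C[x,y][[z]]$. At $y=1/x$ the operation is evaluation at $s=x$, which gives the claim.

*Step 2: $[y^{-1}]\widehat Q=0$.* Take $|x|=1/4$ and $z$ small, and put $w=\Psi(s)$. By (10), this coefficient equals
$$\frac1{2\pi i}\oint\frac{N_-(x)}{s\kappa(s)}\,\frac{dw}{w-\Psi(x)},$$
on a contour close to $|w|=1$. Comparing the coefficients of $X^{-b}$ in $\Psi(X)-w=(X-s)\kappa N_-N_+$ gives $1/(s\kappa)=\pm\prod X_i/(z\mu_b)$.

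For every $|w|\geq1/2$, the equation $\Psi(X)=w$ has exactly $b$ roots in $|X|<1/4$. Their product is $O(1/w)$ at infinity. The integrand is therefore holomorphic for $|w|\geq1/2$ and is $O(w^{-2})$, so the integral vanishes.

*Step 3: $\widehat Q=Q$.* By (10),
$$\frac{(1-zS(x,y))(1-xy)}{y(s-x)(1-sy)N_+(x)N_-(1/y)}=\frac{\kappa\,N_+(1/y)}{y(s-x)N_+(x)}+\frac{\kappa\,N_-(x)}{(1-sy)N_-(1/y)}.$$
The first term contains only negative powers of $y$, and the second contains no positive power of $x$. So $g=[x^{\geq0}y^{\geq0}](1-zS)\widehat Q$ belongs to $\mathbf C[y][[z]]$.

Lemma 12 and Step 1 give $\Lambda(g-1)=0$. On $\mathbf C[y][[z]]$, the map $\Lambda$ reduces modulo $z$ to the substitution $y=1/s$, so it is injective. Thus $g=1$ and $\widehat Q=Q$.

Finally, (3) expresses $Q$ as a constant term of an algebraic series, so $Q$ is holonomic [17]. ∎
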